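\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,a4,mathtools}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\UD}{UD}
\DeclareMathOperator{\opm}{M}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ti}{{\rm t}}
\newcommand*{\mat}[1]{\opm_{#1}(\kk)}
\newcommand*{\GL}[1]{\operatorname{GL}_{#1}(\kk)}
\newcommand*{\slie}[1]{\mathfrak{sl}_{#1}(\kk)}
\newcommand{\px}{\kk\langle\underline{x}\rangle}
\newcommand{\rx}{\kk(\!\langle\underline{x}\rangle\!)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
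\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Spectra of nc rational functions and Waring problems]
{Spectra of noncommutative polynomials and rational functions, and Waring problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r$ be a nonconstant noncommutative rational function over an algebraically closed field $\kk$ of characteristic 0. Bre\v sar and Vol\v ci\v c proved that for large $n$, some value of $r$ in $\mat{n}$ has $n$ distinct eigenvalues. We prove that for large $n$, the image of $r$ has codimension at most one in $\mat{n}$, which is optimal. For a polynomial $f$ and large $n$, we determine all spectra of values. Every spectrum occurs, unless $f$ is a univariate polynomial in a sum of commutators $g$, and then the only restriction is the one imposed by $\tr g=0$. We also show that distinct eigenvalues occur as soon as $n>\frac12\deg f$, which is again optimal. As applications, we compute $f(\mat{n})+f(\mat{n})$ for large $n$, and show that every invertible matrix of large size is a product of two values of $f$.
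\end{abstract}

\maketitle

\section{Introduction}

In this paper, $\kk$ is an algebraically closed field of characteristic 0. We write $\px$ for the algebra of noncommutative polynomials in $\underline{x}=(x_1,\dots,x_m)$, and $\rx$ for the free skew field of noncommutative rational functions \cite{Coh}. The set of values of $f\in\px$ on $\mat{n}^m$ is denoted by $f(\mat{n})$.

The main theorem of Bre\v sar and Vol\v ci\v c \cite[Theorem 2.8]{BV} says that a nonconstant $r\in\rx$ has \emph{some} value with $n$ distinct eigenvalues, once $n$ exceeds a bound quadratic in the size of $r$. We ask \emph{which} eigenvalues occur. They need not be arbitrary, since $[x_1,x_2]$ has trace $0$ and $x_1x_2x_1^{-1}x_2^{-1}$ has determinant $1$.

Our first main result is that for large $n$ there is never more than one such relation. That is, the image of a nonconstant $r\in\rx$ has codimension at most one in $\mat{n}$ (Theorem \ref{t:rat}). The second is a complete answer for polynomials (Theorem \ref{t:poly} and Corollary \ref{c:poly}). Let $f\in\px$ be nonconstant and let $n$ be large. If $f$ is not of the form $P(g)$, with $P$ univariate and $g$ a sum of commutators, then \emph{every} monic polynomial of degree $n$ is the characteristic polynomial of a value of $f$. In particular, every matrix with $n$ distinct eigenvalues lies in $f(\mat{n})$. In the remaining case, the trace of $g$ is the only obstruction. We also find the exact range of the theorem of \cite{BV} for polynomials of degree $d$: it is $n>d/2$ (Theorem \ref{t:dist}).

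The closest earlier results concern polynomials only. Rowen and Vishne \cite{RV} showed that $f$ has a value with $n-k$ algebraically independent eigenvalues if it is not an identity of $\mat{k}$. They also showed that $n-k'$ eigenvalues can be prescribed, for a constant $k'$ depending on $f$. For large $n$ we replace both constants by the optimal value $1$. Vitas \cite{Vit} recently proved that a nonzero multilinear polynomial over $\mathbb{C}$ attains all trace zero matrices, or all matrices, of large size. For multilinear polynomials this is stronger than Theorem \ref{t:poly}. It does not extend to all polynomials, as $x_1^2$ shows.

As in \cite{BV}, information on eigenvalues has consequences for the Waring problems for matrix algebras studied in \cite{BS,BV}. In Section \ref{s5} we determine $f(\mat{n})+f(\mat{n})$ for large $n$. In Section \ref{s6} we show that $\GL{n}\subseteq f_1(\mat{n})\cdot f_2(\mat{n})$ for nonconstant $f_1,f_2$ and large $n$. This answers \cite[Questions 3.7 and 4.7]{BV}. Together with a recent theorem of Yan, Shen and Yang \cite{YSY}, it implies that every matrix of large size is a product of four values of $f$.

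Several ideas below are borrowed. Playing direct sums against division algebras goes back to Borel's theorem on word maps \cite{Bor}, and is central in \cite{BV}. Evaluation on symbols with two derivations comes from Makar-Limanov \cite{ML}, and is also used in \cite{YSY}; we combine it with reduction modulo a prime and the calculus of variations. The proof of Theorem \ref{t:poly} relies on the free Bertini theorem \cite{Vol}. Its passage to leading forms is in the spirit of Friedland's work on inverse eigenvalue problems \cite{Fri}.

\section{Distinct eigenvalues}\label{s2}

An affine matrix pencil $L=A_0+A_1x_1+\dots+A_mx_m$ is \emph{full} if it is invertible over $\rx$. Every $r\in\rx$ has a linear representation $r=c^\ti L^{-1}b$, where $L$ is a full pencil of some size $\de$ and $b,c\in\kk^\de$ \cite{CR}. A full pencil of size $\de$ is invertible at some point of $\mat{n}^m$ for every $n\ge\de-1$ \cite{DM}. We evaluate $r$ only at points where $L$ is invertible. These points are preserved by direct sums and similarities. If $r\in\px$, we choose $L$ to be invertible everywhere.

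Let $\Xi_n$ be the $m$-tuple of generic $n\times n$ matrices. If $\det L(\Xi_n)\ne0$, we say that $r$ is \emph{defined in size $n$}. Then $r(\Xi_n)$ lies in the universal division algebra $\UD_n$ \cite[Section 3.2]{Row}. Its characteristic polynomial $\chi_n$ is therefore the $\nu_n$-th power of a polynomial irreducible over the center of $\UD_n$, where $\nu_n$ divides $n$. We call the roots of $\chi_n$ the \emph{generic eigenvalues}. If one of them equals $\lambda\in\kk$, then $r(\Xi_n)=\lambda I$, because $\UD_n$ is a division algebra.

\begin{lem}\label{l:div}
If $r$ is defined in sizes $n_1,n_2$ and is not constant in size $n_1$, then $\nu_{n_1+n_2}$ divides $n_1$.
\end{lem}

\begin{proof}
Let $\nu=\nu_{n_1+n_2}$. Being a $\nu$-th power is a closed condition on monic polynomials. Hence it holds for the characteristic polynomial of every value of $r$ of size $n_1+n_2$. Fix a value $r(Z)$ of size $n_2$. No generic eigenvalue in size $n_1$ lies in $\kk$, so some value $r(Y)$ of size $n_1$ shares no eigenvalue with $r(Z)$. Considering $r(Y\oplus Z)$, we see that the characteristic polynomial of $r(Y)$ is a $\nu$-th power.
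\end{proof}

\begin{thm}\label{t:dist}
Let $r\in\rx\setminus\kk$. Suppose that
\begin{enumerate}[\rm (a)]
\item $r$ has a linear representation of size $\de$ and $n\ge2\de$, or
\item $r$ is a polynomial of degree $d$ and $n>d/2$.
\end{enumerate}
Then $\chi_n$ is irreducible over the center of $\UD_n$, and $r$ has a value with $n$ distinct and nonzero eigenvalues.
\end{thm}

\begin{proof}
The case $n=1$ is trivial. For $n\ge2$ it suffices to prove $\nu_n=1$.

(a) For $\lambda\in\kk$, the pencil $\left(\begin{smallmatrix}L&b\\ c^\ti&\lambda\end{smallmatrix}\right)$ has Schur complement $\lambda-r\neq0$, so it is full. Hence $r$ is not constant in any size $\ge\de$. By Lemma \ref{l:div}, $\nu_n$ divides $\de$. If $\de>1$, the same lemma shows that it divides $\de+1$.

(b) If $r$ is not constant in size $n-1$, then $\nu_n$ divides both $n-1$ and $n$. Otherwise $g=r-r(0)$ vanishes in all sizes less than $n$. Define $X$ by
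$$X_ie_u=\alpha_{iu}e_u+t\beta_{iu}e_{u+1},\qquad u\in\mathbb{Z}/n\mathbb{Z},$$
with indeterminates $\alpha_{iu},\beta_{iu},t$. For $j<n$, the coefficient of $t^j$ in $g(X)$ sends $e_u$ to a multiple of $e_{u+j}$. The multiplier is the corner entry of $g$ at generic lower bidiagonal matrices of size $j+1$. It is zero for $j<n-1$.

If it were zero for $j=n-1$, then $g$ would vanish on lower bidiagonal $n\times n$ matrices. So would a nonzero multilinear polynomial of degree at most $2n-1$, obtained by linearizing $g$. This is impossible, because every initial segment of the sequence of matrix units $E_{11},E_{21},E_{22},\dots,E_{nn}$ has a nonzero product in exactly one order. Thus $t^{1-n}g(X)$ specializes at $t=0$ to a cyclic shift with nonzero weights, and such a matrix has distinct eigenvalues.
\end{proof}

\begin{rem}
No smaller bound in terms of $d$ works in (b). By the Amitsur--Levitzki theorem, $\mat{n}$ has polynomial identities of every degree $d\ge2n$.
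\end{rem}

\section{Generic eigenvalues of noncommutative rational functions}\label{s3}

After adding a variable if necessary, we assume $m\ge2$. The center of $\rx$ is then $\kk$ \cite{Coh}.

Let $\cR=\kk[u_{i,\alpha}\colon 1\le i\le m,\ \alpha\in\mathbb{Z}_{\ge0}^2]$, with commuting derivations $\partial_1,\partial_2$ determined by $\partial^\beta u_{i,\alpha}=u_{i,\alpha+\beta}$. Let $\cF$ be the field of fractions of $\cR$. The \emph{order} of an element of $\cF$ is the largest $|\alpha|$ such that it depends on some $u_{i,\alpha}$. We equip $\cF((\hbar))$ with the usual associative product of symbols,
\begin{equation}\label{e:star}
a*b=\sum_{j\ge0}\frac{\hbar^j}{j!}\,\partial_2^ja\;\partial_1^jb .
\end{equation}
Leading (that is, lowest) coefficients multiply, so $\cF((\hbar))$ is a skew field. For $a,b\in\cF$,
\begin{equation}\label{e:comm}
a*b-b*a=\hbar(\partial_2a\,\partial_1b-\partial_1a\,\partial_2b)+\cdots.
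\end{equation}
Integration by parts shows that each coefficient of a commutator is a \emph{divergence}, meaning an element of the form $\partial_1a_1+\partial_2a_2$.

For a prime $p$, let $\FF=\overline{\FF}_p$ and $D_p=\FF(s_1,s_2)((\hbar))$. The product on $D_p$ is \eqref{e:star}, with $\partial_l=\partial/\partial s_l$ and the sum restricted to $j<p$. Commutators with $s_1,s_2$ show that the center of this skew field is $Z_p=\FF(s_1^p,s_2^p)((\hbar))$. The monomials $s_1^is_2^j$ with $i,j<p$ form a $Z_p$-basis. Hence $D_p$ becomes the algebra of $p\times p$ matrices after extending scalars. Let $\int\colon D_p\to Z_p$ be the coefficient of $(s_1s_2)^{p-1}$. It kills divergences, so it is a nonzero trace.

We pass from $\cF((\hbar))$ to $D_p$ as follows. Consider rings
$$\cR_0=\Lambda[u_{i,\alpha}/\alpha!][\Delta^{-1}],$$
where $\Lambda\subset\kk$ is a finitely generated ring and $0\ne\Delta\in\Lambda[u_{i,\alpha}/\alpha!]$. The divided derivatives $\partial^\alpha/\alpha!$ preserve $\cR_0$. So $\cR_0((\hbar))$ is a subring of $\cF((\hbar))$, in which a series is invertible if its leading coefficient is. Thus any finite computation in $\cF((\hbar))$ that starts from elements of $\cF$ takes place in some $\cR_0((\hbar))$.

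For every large $p$ there is a homomorphism $\Lambda\to\FF$ that does not annihilate $\Delta$. Given $a\in\FF[s_1,s_2]^m$, substitute the divided (Hasse) derivatives of $a_i$ for the elements $u_{i,\alpha}/\alpha!$. If $\Delta(a)\neq0$, we call $a$ \emph{admissible}, and we obtain a homomorphism $\cR_0((\hbar))\to D_p$. The constant term of $\Delta(a)$ is $\Delta$ evaluated at the coefficients of $a$. Therefore admissible tuples are Zariski dense in the $Z_p$-space $D_p^m$ once $p$ exceeds the order of $\Delta$.

\begin{lem}\label{l:emb}
Evaluation at $u=(u_{1,0},\dots,u_{m,0})$ embeds $\rx$ into $\cF((\hbar))$.
\end{lem}

\begin{proof}
The skew field $\rx$ is the universal localization of $\px$ at the full matrices, and these can be linearized \cite{Coh}. So it suffices to show that $L(u)$ is invertible for every full pencil $L$. Suppose it is not. Gaussian elimination gives a kernel vector over some $\cR_0((\hbar))$ with an entry equal to $1$. Then $L(a)$ is singular for all admissible $a$. By density, the reduction of $L$ is singular at all tuples of $p\times p$ matrices over $\FF$.

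On the other hand, $L$ is invertible at two tuples $Y,Z$ over $\kk$ of consecutive sizes. We may assume that $\Lambda$ contains their entries and the inverses of $\det L(Y)$ and $\det L(Z)$. For large $p$, some direct sum of copies of $Y$ and $Z$ has size $p$. Its reduction gives a contradiction.
\end{proof}

For an index $i$ and $\zeta\in\kk^2$, put $\nabla_j=\sum_{|\beta|=j}\zeta^\beta\,\partial/\partial u_{i,\beta}$. If $w\in\cF\setminus\kk$ has order $N$, then $\nabla_Nw\ne0$ for a suitable $i$ and general $\zeta$. From $[\nabla_j,\partial_l]=\zeta_l\nabla_{j-1}$ we get
\begin{equation}\label{e:nabla}
\nabla_{N+|\alpha|}\,\partial^\alpha g=\zeta^\alpha\nabla_Ng
\qquad\text{for $g\in\cF$ of order at most $N$.}
\end{equation}

The next lemma is needed in Section \ref{s4}. Its proof uses the classical fact that divergences are affine in rank one directions (cf.\ \cite{BCO}).

\begin{lem}\label{l:power}
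If $h\in\px\setminus\kk$ is homogeneous and $k\ge2$, then $h^k$ is not a sum of commutators.
\end{lem}

\begin{proof}
By Lemma \ref{l:emb}, $h(u)\ne0$. Its leading coefficient $w\in\cR$ is homogeneous of positive degree. Let $N$ be its order, and choose $i,\zeta$ with $\nabla_Nw\neq0$. If $h^k$ is a sum of commutators, then $w^k$ is a divergence. The Euler--Lagrange operator annihilates divergences, so
$$\sum_\alpha(-\partial)^\alpha\frac{\partial w^k}{\partial u_{i,\alpha}}=0.$$
This is absurd if $N=0$. If $N\ge1$, we apply $\nabla_{2N}$ and use \eqref{e:nabla} to get $\nabla_N^2(w^k)=0$. But along a general line in the direction $\nabla_N$, the polynomial $w^k$ has degree at least $k\geq2$.
\end{proof}

\begin{lem}\label{l:ode}
Let $w\in\cF\setminus\kk$ and $w_l=\partial_lw$. Let $\mathcal{I}$ be the left ideal of the ring of differential operators $\cF[\partial_1,\partial_2]$ generated by
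$$\xi=w_2\partial_1-w_1\partial_2\qquad\text{and}\qquad
Q_i=\sum_\alpha(-\partial)^\alpha\circ\frac{\partial w}{\partial u_{i,\alpha}}\quad(1\le i\le m).$$
Then $\partial_1-g_1,\ \partial_2-g_2\in\mathcal{I}$ for some $g_1,g_2\in\cF$.
\end{lem}

\begin{proof}
Let $N$ be the order of $w$. If $N=0$, then some $Q_i$ is a unit. Assume $N\ge1$. Both $w_1$ and $w_2$ have order $N+1$.

We first note that every $g\in\cF$ with $\xi g=0$ has order at most $N$. Indeed, if $g$ has order $N'>N$, then $\nabla_{N'+1}(\xi g)=(w_2\zeta_1-w_1\zeta_2)\nabla_{N'}g$ by \eqref{e:nabla}. This is nonzero for suitable $i$ and $\zeta$.

Let $\theta=w_1^{-1}\partial_1$, and let $\phi_k$ be the class of $\theta^k$ modulo the left ideal generated by $\xi$. The derivation $[\xi,\theta]\in\cF\partial_1+\cF\partial_2$ kills $w$, so it lies in $\cF\xi$. By induction, $\xi\phi_k=0$ for all $k$. Consequently $\partial_l\phi_k=w_l\phi_{k+1}$ for $l=1,2$.

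Now fix $i,\zeta$ with $\nabla_Nw\ne0$. The Leibniz rule gives $Q_i\phi_0=\sum_{k=0}^NE_k\phi_k$ with $E_k\in\cF$. Here $E_k$ has order less than $2N$ for $k\ge2$. Up to terms of order less than $2N$, the coefficient $E_1$ equals
$$(-1)^N\sum_{|\alpha|=N}\frac{\partial w}{\partial u_{i,\alpha}}\,\partial^\alpha w.$$
Thus $\nabla_{2N}E_k=0$ for $k\ge2$, and $\nabla_{2N}E_1=(-1)^N(\nabla_Nw)^2\ne0$.

Let $\mathcal{S}$ be the $\cF$-space of all $(G_0,\dots,G_N)\in\cF^{N+1}$ with $\sum_k G_k\theta^k\in\mathcal{I}$. Since $\xi\phi_k=0$, it is stable under applying $\xi$ entrywise. So $\xi$ kills the entries of its reduced echelon basis. These entries therefore have order at most $N$, and $\mathcal{S}$ is also stable under $\nabla_{2N}$. Applying $\nabla_{2N}$ to $(E_0,\dots,E_N)\in\mathcal{S}$, we obtain $G_0+G_1\theta\in\mathcal{I}$ with $G_1\ne0$. Together with $\xi\in\mathcal{I}$, this proves the lemma.
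\end{proof}

Fix a nonconstant $r=c^\ti L^{-1}b$, with $L$ of size $\de$. For $n\ge2\de$, let $\gamma_n$ be the codimension in $\mat{n}$ of the Zariski closure of the image of $r$. The image is closed under similarity. So by Theorem \ref{t:dist}, the generic eigenvalues have transcendence degree $n-\gamma_n$ over $\kk$.

\begin{prop}\label{p:prime}
We have $\gamma_p\le1$ for all large primes $p$.
\end{prop}

\begin{proof}
By Lemma \ref{l:emb}, $r(u)$ is not central, so it has a coefficient outside $\kk$. Let $w$ be the first one, occurring at $\hbar^j$. Choose $\cR_0$ so that $b$, $c$, $L$, $L(u)^{-1}$ and the operator identities behind Lemma \ref{l:ode} are defined over it. Let $a\in D_p^m$ be admissible. The differential $\rho\colon D_p^m\to D_p$ of $r$ at $a$ is $Z_p$-linear. We claim that its image has codimension at most one.

Suppose $0\neq C\in D_p$ satisfies $\int C*\rho(H)=0$ for all $H$. Let $C_0$ be the leading coefficient of $C$. For $H=([a_i,y])_i$ we have $\rho(H)=[r(a),y]$. As $y\in D_p$ is arbitrary, $C$ commutes with $r(a)$. By \eqref{e:comm}, this gives $\xi C_0=0$, with coefficients evaluated at $a$.

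Next let $H\in\FF[s_1,s_2]^m$. Specializing $r(u)$ at $a+\ve H$ with $\ve^2=0$ gives
$$\rho(H)=\hbar^j\sum_{i,\alpha}\frac{\partial w}{\partial u_{i,\alpha}}(a)\,\partial^\alpha H_i+O(\hbar^{j+1}).$$
Integrating by parts, we get $\sum_i\int H_i\,Q_i(C_0)=0$ for all such $H$. Hence $Q_iC_0=0$ for all $i$. By Lemma \ref{l:ode}, $\partial_lC_0=g_l(a)C_0$ for $l=1,2$. This determines $C_0$ up to a factor in $\FF(s_1^p,s_2^p)$. Cancelling leading terms successively, we see that $C$ is unique up to a factor in $Z_p$. The trace form on $D_p$ is nondegenerate, so the claim follows.

After splitting $D_p$, we find that some $(p^2-1)$-minor of the Jacobian matrix of $r(\Xi_p)$ has nonzero reduction under $\Lambda\to\FF$. This minor is then nonzero over $\kk$.
\end{proof}

\begin{lem}\label{l:glue}
Let $n_1,n_2\ge2\de$ be distinct, with $\gamma_{n_1},\gamma_{n_2}\le1$. Then $\gamma_{n_1+n_2}\le\min\{\gamma_{n_1},\gamma_{n_2}\}$.
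\end{lem}

\begin{proof}
Let $n=n_1+n_2$. Direct sums give $\gamma_n\le\gamma_{n_1}+\gamma_{n_2}$. So we only need to exclude $\gamma_n=\gamma_{n_1}+\gamma_{n_2}>0$. In that case, the characteristic polynomials of the values $r(Y\oplus Z)$ are dense among those of all values of size $n$, by irreducibility and dimension. Hence the roots of $\chi_n$ satisfy the same relations over $\kk$ as the roots of $\chi_{n_1}\chi_{n_2}$, where the factors are taken in disjoint sets of variables.

Call a minimal algebraically dependent set of roots a \emph{circuit}. Galois groups permute circuits, and they act transitively on roots by Theorem \ref{t:dist}. If $\gamma_{n_l}=0$, then $\chi_{n_l}$ has no circuit. If $\gamma_{n_l}=1$, it has exactly one, which by transitivity consists of all $n_l$ roots. The circuits of the product are those of the factors. Since $n_1\ne n_2$, some circuit of $\chi_n$ is the only one of its size. It is a nonempty proper Galois invariant set of roots, a contradiction.
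\end{proof}

\begin{thm}\label{t:rat}
Let $r\in\rx\setminus\kk$. Either the image of $r$ is Zariski dense in $\mat{n}$ for all large $n$, or it is dense in a hypersurface for all large $n$. In both cases, any $n-1$ eigenvalues of $r(\Xi_n)$ are algebraically independent over $\kk$ for large $n$.
\end{thm}

\begin{proof}
By Proposition \ref{p:prime}, there are primes $q>p\ge2\de$ with $\gamma_p,\gamma_q\le1$. Every $n>pq$ arises from $p+q$ by repeatedly adding $p$ or $q$. So $\gamma_n\le1$ by Lemma \ref{l:glue}. By the same lemma, if $\gamma_n=0$ for one $n\ge 2\de$, then $\gamma_n=0$ for all large $n$. The last assertion follows from the transitivity of the Galois group.
\end{proof}

\section{Spectra of values of noncommutative polynomials}\label{s4}

A nonconstant $f\in\px$ is \emph{composite} if $f=P(g)$ for some $g\in\px$ and a univariate $P$ of degree at least $2$. We use two known theorems.
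\begin{itemize}
\item If $f$ is not composite, then $f-\lambda$ is irreducible in $\px$ for all but finitely many $\lambda\in\kk$ \cite[Theorem 3.2]{Vol}.
\item If $g\in\px$ is irreducible and $g(0)=1$, then $\det g(\Xi_n)$ is an irreducible polynomial for all large $n$ \cite[Theorem 4.3]{HKV}.
\end{itemize}

Until Theorem \ref{t:poly}, $f$ is a noncomposite polynomial of degree $d\ge2$ with $f(0)=0$, and $h$ is its homogeneous part of degree $d$. By the Nullstellensatz, passing to an algebraically closed extension of $\kk$ affects neither compositeness nor the attainability of a given spectrum. So we assume that $\kk$ has infinite transcendence degree over $\mathbb{Q}$.

A \emph{label} is a linear form $y=\sum_i\eta_ix_i$, and a \emph{string} is a finite sequence of labels. A family of labels is \emph{generic} if its coordinates are algebraically independent over the field generated by the coefficients of $f$. Let $\langle\,,\rangle$ be the bilinear form on $\px$ for which the words are orthonormal. A homogeneous $g$ of degree $j$ is a sum of commutators if and only if the cyclic sum
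\begin{equation}\label{e:cyc}
\sum_{u\in\mathbb{Z}/j\mathbb{Z}}\langle g,\,y_uy_{u-1}\cdots y_{u-j+1}\rangle
\end{equation}
vanishes for all labels $y_1,\dots,y_j$.

Let $V$ be the span of the words of length less than $d$. Let $t$ be a variable, and put $z=t^d$. For a label $y$, define $A(y)\in\operatorname{End}(V)[t]$ on words by
$$A(y)w=t\,yw+t^{d-|w|}\langle f,yw\rangle\,1,$$
where the first term is omitted if $|w|=d-1$. For $\by=(y_1,\dots,y_j)$, put $A(\by)=A(y_j)\cdots A(y_1)$. This is divisible by $t^j$.

A labelled directed graph on $\{1,\dots,n\}$ defines a tuple $X\in\mat{n}^m$: an arrow $u\to u'$ with label $\sum_i\eta_ix_i$ adds $\eta_i$ to the $(u',u)$ entry of $X_i$. We fix a vertex $o$, and consider graphs made of the path $1\to2\to\dots\to n$ and of \emph{chords} $l\to l'$ with $l'\le o\le l$. The \emph{string of a chord} lists the labels along the cycle $o\to\dots\to l\to l'\to\dots\to o$.

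\begin{lem}\label{l:det}
For every $X\in\mat{n}^m$,
\begin{equation}\label{e:lin}
\det(I-zf(X))=\det\Big(I-\sum_iA(x_i)\otimes X_i\Big).
\end{equation}
If $X$ is given by a path with chords, this equals $\det(I-\sum_\by A(\by))$, where $\by$ runs over the strings of the chords.
\end{lem}

\begin{proof}
Write $A(x_i)w=tS_iw+\varphi_i(w)1$ according to the definition. The operator $I-t\sum_i S_i\otimes X_i$ is unipotent. Its inverse sends $1\otimes I$ to $\sum_wt^{|w|}w\otimes w(X)$, and $\sum_i\varphi_i\otimes X_i$ sends this to $zf(X)$. Now \eqref{e:lin} follows from $\det(I-BC)=\det(I-CB)$.

For the second claim, note that deleting $o$ leaves an acyclic graph. Moreover, a walk that leaves $o$ uses exactly one chord up to its first return. It remains to take the Schur complement onto the block of $o$.
\end{proof}

Fix a generic string $\pi=(\pi_1,\dots,\pi_d)$. A \emph{loop} is a string of length at least $d$ that ends with $(\pi_2,\dots,\pi_d)$. Put $v_s=\pi_d\pi_{d-1}\cdots\pi_{d-s+1}$ for $0\le s<d$, so that $v_0=1$. Let $W\subseteq V$ be the span of these vectors. If $\by$ is a loop, the definition of $A$ shows that $A(\by)$ maps $V$ into $W[t]$. Let $T(\by)$ be its restriction to $W$, and put $\Pi=T(\pi)$.

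Let $\cE_j$ be the space of all $t^jB$, where $B\in\operatorname{End}(W)$ sends each $v_s$ into $\kk v_{s+j}$, with indices taken modulo $d$. Let $\cE$ be the algebra of Laurent series whose $j$-th term lies in $\cE_j$, filtered by the subspaces $\cE_{\ge j}$. Conjugation by $\diag(1,t,\dots,t^{d-1})$ identifies $\cE$ with $\opm_d(\kk((z)))$.

\begin{lem}\label{l:lead}
Let $\by$ be a loop of length $j$. Then $T(\by)\in\cE_{\ge j}$, and its term $\overline{T}(\by)\in\cE_j$ has the following properties.
\begin{enumerate}[\rm (a)]
\item It is invertible if any $d$ cyclically consecutive labels of $\by$ form a generic family.
\item It has nonzero trace if $\by$ is generic, $j=kd$, and $h^k$ is not a sum of commutators.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $t^e$ in $A(y)$ raises degrees by $e$ modulo $d$, which gives the first claim. Index $\by$ cyclically, and let $F_u=\langle h,y_u\cdots y_{u-d+1}\rangle$. Since $v_s=y_0y_{-1}\cdots y_{1-s}$, we have
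$$\overline{T}(\by)v_s=t^j\Big(\prod_{1\le u\le j,\ d\mid u+s}F_u\Big)v_{s+j}.$$
This proves (a). For $j=kd$, the trace is $t^j/k$ times the sum \eqref{e:cyc} for $g=h^k$. This proves (b).
\end{proof}

The following lemma is the only place where noncompositeness is used.

\begin{lem}\label{l:span}
The elements $T(\by)$, for loops $\by$, span $\cE$ over $\kk((z))$.
\end{lem}

\begin{proof}
Specialize $t$ to a nonzero scalar at which $\Pi$ is invertible and $1-zf$ is irreducible. It suffices to show that the specialized $T(\by)$ span $\operatorname{End}(W)$. They form a semigroup. So by Burnside's theorem, we must exclude a common invariant subspace $0\ne U\subsetneq W$.

Let $U'\subseteq V$ be the smallest subspace that contains $U$ and is invariant under all $A(x_i)$. Any string followed by $\pi$ is a loop, so $A(\pi)U'\subseteq U$. As $\Pi$ is invertible, it follows that $U'\cap W=U$. Hence $A(\pi)$ is nilpotent neither on $U'\supseteq U$ nor on $V/U'\supseteq W/U$.

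The determinant \eqref{e:lin} is the product of the corresponding determinants for $U'$ and $V/U'$. Evaluate them on a $d$-cycle labelled $\sigma\pi_1,\pi_2,\dots,\pi_d$, where $\sigma\in\kk$ and all other vertices are isolated. They become $\det(I-\sigma A(\pi))$ on $U'$ and on $V/U'$, respectively. So both are nonconstant for all $n\ge d$. This contradicts the irreducibility of $\det(I-zf(\Xi_n))$ for large $n$.
\end{proof}

Next we produce all leading terms of high degree from a single path.

\begin{lem}\label{l:full}
There are an integer $j_0>d$ and a generic string $\bs$ of length at least $\max\{j_0,2d\}$, ending with $\pi$, with the following property. Let $j\ge j_0$ and $B\in\cE_j$. Then some $\kk$-linear combination $M$ of the operators
$$A(\bs')A(\pi)^k,\qquad 1\le k\le j/d,\quad \bs'\text{ a suffix of $\bs$ of length at least }d,$$
is divisible by $t^j$ and satisfies $M|_W\in B+\cE_{\ge j+1}$.
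\end{lem}

\begin{proof}
The leading term of $\Pi$ is an invertible element of $\cE_d$. So $\cE_{\ge0}$ is a free right $\kk[[\Pi]]$-module of rank $d^2$. Thus $\cE$ is a finite-dimensional right vector space over the field $\mathbb{L}=\kk((\Pi))$, and its $\mathbb{L}$-subspaces are $t$-adically closed.

Let $\mathcal{U}$ be the $\mathbb{L}$-span of all $T(\by)$. We claim that $\mathcal{U}=\cE$. The space $\mathcal{U}$ is stable under left multiplication by each $T(\by)$. Being finite-dimensional, it is also stable under $\Pi^{-1}$. Hence it is stable under $\Theta=\Pi^{-1}T(\by)$, where $\by$ is a generic loop of length $d+1$. The leading term of $\Theta$ is an invertible element of $\cE_1$. So its characteristic polynomial is an Eisenstein polynomial over $\kk[[z]]$. Therefore $\kk((z))[\Theta]$ is a totally ramified extension of $\kk((z))$ with uniformizer $\Theta$, and $z\in\kk[[\Theta]]$. It follows that $z\mathcal{U}\subseteq\mathcal{U}$, with equality by dimension. So $\mathcal{U}$ is a $\kk((z))$-subspace, and Lemma \ref{l:span} gives the claim.

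We now build $\bs$, starting from $\bs=\pi$. Suppose that the $T(\bs')$, for suffixes $\bs'$ of length at least $d$, do not yet span $\cE$ over $\mathbb{L}$. Since $T(\bs)$ is invertible, some $T(\by\bs)=T(\bs)T(\by)$ lies outside their span. This is a Zariski open condition on all strings $\by$ of that length. So we may choose $\by$ with $\by\bs$ generic, and replace $\bs$ by $\by\bs$. After finitely many steps the $T(\bs')$ span $\cE$. The right $\kk[[\Pi]]$-module they generate then contains $\cE_{\ge j_0-d}$ for some $j_0>d$.

Given $B$, expand $B\Pi^{-1}\in\cE_{\ge j-d}$ as a series in the elements $T(\bs')\Pi^{k-1}$ with $k\ge1$. Omit the terms with $kd>j$, which lie in $\cE_{\ge j+1}$. If $B'$ is the remaining sum, then $M=B'A(\pi)$ is as required. Finally, we make $\bs$ long enough by prepending generic labels.
\end{proof}

\begin{lem}\label{l:core}
Let $\kappa\in\{1,2\}$ and $j_0>d$. Let $J\ge2j_0+d$ be a multiple of $d$, and let $n\ge J$. Let $\cN\subset\cE$ be spanned over $\kk$ by
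\begin{enumerate}[\rm (i)]
\item one element $H_k\in\cE_{kd}$ with nonzero trace for each $\kappa\le k<j_0/d$;
\item the spaces $\cE_j$ for $j_0\le j\le J$;
\item one invertible element $G_j\in\cE_j$ for each $J<j\le n$.
\end{enumerate}
Let $\mathcal{Z}$ be the set of $M\in\cN$ for which the coefficients of $z^\kappa,\dots,z^n$ in $\det(I-M)$ vanish. Then $\mathcal{Z}$ has codimension $n-\kappa+1$ in $\cN$ at one of its points.
\end{lem}

\begin{proof}
If $M$ involves some $G_j$, and $j$ is the largest such index, then $\det(I-M)$ has degree exactly $j$ in $z$. So $\mathcal{Z}$ lies in the span $\cN'$ of (i) and (ii), which has codimension $n-J$. On $\cN'$, the determinant has degree at most $J$ in $z$. It therefore suffices to find a point of $\mathcal{Z}$ where the coefficients of $z^\kappa,\dots,z^J$ have independent differentials on $\cN'$.

Choose $\ell\equiv1\pmod d$ with $j_0\le\ell<j_0+d$. Then $J-\ell>j_0$. Let $Ev_s=v_{s+1}$ for $s<d-1$ and $Ev_{d-1}=0$, and put
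$$B=(I-t^\ell E)(I-t^{J-\ell}E^\ti).$$
Then $I-B\in\cN'$ and $\det B=1$, so $I-B\in\mathcal{Z}$. The differential of $\det(I-M)$ at this point is $M'\mapsto-\tr(B^{-1}M')$. We compute
$$(B^{-1})_{s,s}=\sum_{a=0}^{d-1-s}t^{aJ},\qquad
(B^{-1})_{s+1,s}=t^\ell\sum_{a=0}^{d-2-s}t^{aJ}.$$
Take for $M'$ the multiples of the matrix units $E_{s,s}$ and $E_{s,s+1}$ that occur in (ii), and form differences in $s$. This shows that the image of the differential contains $t^e$ whenever $d\mid e$ and $e$ lies in one of the intervals
$$aJ+[j_0,J]\quad(0\le a\le d-1),\qquad \ell+aJ+[j_0,J]\quad(0\le a\le d-2).$$
These intervals cover $[j_0,dJ]$. Finally, the image of $H_k$ has lowest term $-\tr H_k$, a nonzero multiple of $z^k$. This supplies the remaining powers of $z$.
\end{proof}

\begin{thm}\label{t:poly}
Let $f\in\px\setminus\kk$ be noncomposite with $f(0)=0$, and let $n$ be large enough.
\begin{enumerate}[\rm (a)]
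\item If $f$ is not a sum of commutators, then every $(\lambda_1,\dots,\lambda_n)\in\kk^n$ is the list of eigenvalues of a matrix in $f(\mat{n})$.
\item If $f$ is a sum of commutators, then the same holds for every list with $\lambda_1+\dots+\lambda_n=0$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $d=1$ is trivial, so let $d\ge2$. Write $\prod_i(1-\lambda_iz)=1+\alpha_1z+\dots+\alpha_nz^n$. We look for $X$ such that $\det(I-zf(X))$ equals this polynomial. Put $\kappa=2$ if $h$ is a sum of commutators, and $\kappa=1$ otherwise.

Take $j_0$ and $\bs$ from Lemma \ref{l:full}, and let $o-1$ be the length of $\bs$. Fix a multiple $J$ of $d$ with $J\ge\max\{o,2j_0+d\}$, and let $n\ge o+J$. Label the path by the first $n-1$ terms of $\bs\pi\pi\pi\cdots$. Call a chord $l\to l'$ \emph{long} if $l'\le o-d+1$. Its string is then a loop. Let $\mathcal{M}$ be the span of the $A(\by)$ over the strings of all long chords, with arbitrary labels. Since $A(\by)$ is linear in the label of the chord, every element of $\mathcal{M}$ is the sum $\sum_\by A(\by)$ for a suitable set of long chords.

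\emph{Step 1: leading terms.} We realize the three items of Lemma \ref{l:core} in $\mathcal{M}$.

For $\kappa\le k<j_0/d$, the suffix of $\bs$ of length $kd$ is the string of a long chord starting at $o$. By Lemmas \ref{l:power} and \ref{l:lead}(b), it provides $H_k$.

For $j_0\le j\le J$, the operators in Lemma \ref{l:full} belong to long chords starting at $o+kd\le n$. They provide $\cE_j$.

For $J<j\le n$, take the chord $j\to1$ with a new generic label. The first $d$ labels of $\bs$ do not occur in $\pi$. So any $d$ cyclically consecutive labels in the string of this chord form a generic family. By Lemma \ref{l:lead}(a), it provides $G_j$.

Thus there are $M_1,\dots,M_N\in\mathcal{M}$ and integers $j_\mu$ such that $t^{j_\mu}$ divides $M_\mu$, and the terms of degree $j_\mu$ of the $M_\mu|_W$ form a basis of a space $\cN$ as in Lemma \ref{l:core}.

\emph{Step 2: the trace.} If $\kappa=1$, or if $f$ is a sum of commutators, put $M_0=0$. Otherwise let $e$ be the largest degree for which the homogeneous part $f_e$ is not a sum of commutators. Then $1\le e<d$. Add a chord $o\to o-e+1$ with label $\sigma\pi_{d-e+1}$, and let $M_0=A(\by)$ for its string $\by$.

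Whichever long chords are present, the only closed walks of positive length at most $e$ go once around this new cycle. So $\tr f(X)$ equals the sum \eqref{e:cyc} for $f_e$ and $\by$. This is a fixed nonzero multiple of $\sigma$. Choose $\sigma$ so that $\tr f(X)=-\alpha_1$. In all cases, it remains to match the coefficients $\alpha_\kappa,\dots,\alpha_n$.

\emph{Step 3: deformation.} For $\ve\in\kk$ and $\tau\in\kk^N$, let
$$\Phi(\ve,\tau)=\det\Big(I-M_0(\ve t)-\sum_{\mu=1}^N\tau_\mu\,\ve^{-j_\mu}M_\mu(\ve t)\Big).$$
This is a polynomial in $\ve$, $\tau$ and $z$. For $\ve\ne0$, Lemma \ref{l:det} gives $\Phi(\ve,\tau)=\det(I-\ve^dzf(X))$, where $X$ consists of the path, long chords, and the chord of Step 2 if there is one. All $M_\mu$ with $\mu\ge1$ map into $W[t]$, and $t$ divides $M_0$. So $\Phi(0,\tau)=\det(I-M)$, where $M\in\cN$ has coordinates $\tau$.

Let $\mathcal{Y}\subseteq\kk\times\kk^N$ be defined by requiring that the coefficient of $z^k$ in $\Phi$ equal $\ve^{kd}\alpha_k$ for $\kappa\le k\le n$. By Krull's theorem, every component of $\mathcal{Y}$ has dimension at least $N+1-(n-\kappa+1)$. By Lemma \ref{l:core}, $\mathcal{Y}\cap\{\ve=0\}$ has dimension $N-(n-\kappa+1)$ at one of its points. A component of $\mathcal{Y}$ through this point therefore contains a point with $\ve\ne0$. The corresponding $X$ is as required.
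\end{proof}

By induction on the degree, every nonconstant $f\in\px$ has a decomposition
\begin{equation}\label{e:dec}
f=P(g),\qquad P\text{ univariate},\quad g\text{ noncomposite},\quad g(0)=0.
\end{equation}

\begin{cor}\label{c:poly}
Let $f=P(g)$ be as in \eqref{e:dec}, and let $n$ be large enough.
\begin{enumerate}[\rm (a)]
\item If $g$ is not a sum of commutators, then every spectrum is attained in $f(\mat{n})$, and $f(\mat{n})$ contains every matrix with $n$ distinct eigenvalues.
\item If $g$ is a sum of commutators, then the attained spectra are exactly the lists $(P(\beta_1),\dots,P(\beta_n))$ with $\sum_i\beta_i=0$.
\item In both cases, any $n-1$ eigenvalues can be prescribed, repetitions allowed. Moreover, $P(B)\in f(\mat{n})$ for every $B\in\slie{n}$ with $n$ distinct eigenvalues.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{t:poly} to $g$. Then use that $P\colon\kk\to\kk$ is onto, and that a matrix with distinct eigenvalues is determined by them up to similarity.
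\end{proof}

The bounds on $n$ in Theorems \ref{t:rat} and \ref{t:poly} are not explicit. Also, for rational functions we do not have a counterpart of Corollary \ref{c:poly}.

\begin{question}
For which $r\in\rx$ does the second alternative of Theorem \ref{t:rat} occur?
\end{question}

\section{The linear Waring problem}\label{s5}

Scalar matrices, which were left open in \cite{BV}, are handled by the following lemma.

\begin{lem}\label{l:curve}
Let $\Gamma\subset\kk^2$ be a curve that contains no horizontal or vertical line and is not a union of parallel lines. For $n\ge6$ there are points $(\beta_i,\beta_i')\in\Gamma$, $1\le i\le n$, with sum $(0,0)$, such that the $\beta_i$ are distinct and the $\beta_i'$ are distinct.
\end{lem}

\begin{proof}
There are two smooth points of $\Gamma$ with different tangent directions. Let $\Gamma_1,\Gamma_2$ be the components containing them, possibly equal. Then addition $\Gamma_1\times\Gamma_2\to\kk^2$ is dominant.

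Choose $n-6$ points of $\Gamma$ with distinct first and distinct second coordinates, and let $a_0$ be their sum. Over an algebraically closed extension of $\kk$, take independent generic points $a_1,a_2$ of the plane, and put $a_3=-a_0-a_1-a_2$. Any two of $a_1,a_2,a_3$ are independent and generic. Write each as the sum of a point of $\Gamma_1$ and a point of $\Gamma_2$. Any two of the resulting six points are independent generic points of their curves. So their first coordinates are distinct and transcendental over $\kk$, and the same holds for their second coordinates. By the Nullstellensatz, a solution also exists over $\kk$.
\end{proof}

\begin{thm}\label{t:sum}
Let $f\in\px\setminus\kk$. For $n$ large enough,
$$f(\mat{n})+f(\mat{n})=\begin{cases}
2f(0)I+\slie{n}&\text{if $f-f(0)$ is a sum of commutators,}\\
\mat{n}&\text{otherwise.}\end{cases}$$
\end{thm}

\begin{proof}
Write $f=P(g)$ as in \eqref{e:dec}. If $g$ is not a sum of commutators, then $f(\mat{n})$ contains a dense open set $\mathcal{O}\subseteq\mat{n}$. For every $M$, the sets $\mathcal{O}$ and $M-\mathcal{O}$ meet. If $g$ is a sum of commutators and $\deg P=1$, the same argument applies inside $f(0)I+\slie{n}$.

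It remains to show that every $M$ is a sum of two values when $\deg P\ge2$. First let $M=\lambda I$. The curve $P(\beta)+P(\beta')=\lambda$ has $\deg P$ distinct points at infinity, none in the direction of an axis. So Lemma \ref{l:curve} applies. By Corollary \ref{c:poly}(c), the matrices $\diag(P(\beta_i))$ and $\diag(P(\beta_i'))$ are values of $f$. Their sum is $M$.

Now let $M$ be nonscalar. For $n\ge3$, the function $\sum_iP(\beta_i)$ is not constant on the hyperplane $\sum_i\beta_i=0$. Hence it omits only finitely many values on the dense open subset where the $P(\beta_i)$ are distinct. Choose $\beta,\beta'$ in this subset with $\sum_i(P(\beta_i)+P(\beta_i'))=\tr M$. A nonscalar matrix is similar to one with any prescribed diagonal of the right trace \cite{Fil}. So, as in \cite{BS,BV}, $M$ is similar to the sum of an upper triangular matrix with diagonal $(P(\beta_i))_i$ and a lower triangular matrix with diagonal $(P(\beta_i'))_i$. Both are values of $f$.
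\end{proof}

In particular, if $f$ is not a sum of commutators, then $I$ is a linear combination of two values of $f$ for large $n$. This answers \cite[Question 3.7]{BV} affirmatively.

\section{The multiplicative Waring problem}\label{s6}

The next theorem answers \cite[Question 4.7]{BV} affirmatively.

\begin{thm}\label{t:prod}
Let $f_1,f_2\in\px\setminus\kk$. For $n$ large enough,
$$\GL{n}\subseteq f_1(\mat{n})\cdot f_2(\mat{n}).$$
\end{thm}

\begin{proof}
For nonscalar matrices this is \cite[Theorem 4.6]{BV}. Let $\lambda\ne0$, and write $f_l=P_l(g_l)$ as in \eqref{e:dec}. The curve $P_1(\beta)P_2(\beta')=\lambda$ contains no line. By Lemma \ref{l:curve} and Corollary \ref{c:poly}(c), $\lambda I=\diag(P_1(\beta_i))\cdot\diag(P_2(\beta_i'))$ is a product of the required form.
\end{proof}

By \cite[Theorem 4.9]{BV}, twelve factors suffice for all matrices if $f$ has a root in $\kk^m$. To remove this hypothesis we use \cite[Theorem 1]{YSY}: for every nonconstant $f$ and $\ve>0$, some value of $f$ of some size $a$ has rank less than $\ve a$. This is our only use of that preprint, and it is not needed if $f$ has a root in $\kk^m$.

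\begin{cor}\label{c:four}
Let $f\in\px\setminus\kk$. For $n$ large enough, every matrix in $\mat{n}$ is a product of four matrices from $f(\mat{n})$.
\end{cor}

\begin{proof}
Fix a value of $f$ of size $a$ and nullity $a'\ge2a/3$. By Corollary \ref{c:poly}, there is also a value of some size $b$ with nullity $1$, and there are invertible values of all large sizes. Let $\nu\le\lceil n/2\rceil$, and write $\nu=qa'+q'$ with $0\le q'<a'$. The direct sum of $q$ copies of the first value and $q'$ copies of the second has size at most $\frac34(n+1)+a'b$. For large $n$, adding an invertible summand gives a matrix in $f(\mat{n})$ of nullity $\nu$.

Now let $M\in\mat{n}$ have nullity $k$. Take values $B_1,B_2$ of nullities $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Conjugate $B_2$ so that its range contains $\ker B_1$. Then $B_1B_2$ has nullity $k$. After conjugating both factors, we may assume $\ker B_1B_2=\ker M$. So $M=GB_1B_2$ for some $G\in\GL{n}$, and Theorem \ref{t:prod} applies to $G$.
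\end{proof}

This answers \cite[Question 4.12]{BV}. We do not know whether the number four is optimal.

\begin{question}
Do two factors suffice in Corollary \ref{c:four}?
\end{question}

\end{document}
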